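\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OK}{\mathcal O_K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Periodicity over real quadratic fields]{A short proof of periodicity for continued fractions over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mas\'akov\'a, V\'avra and Veneziano extended Lagrange's theorem to continued fractions whose partial quotients are integers of a real quadratic field and dominate their conjugates. We give a short, self-contained proof of their theorem, based on one application of the triangle inequality and on its case of equality. Their theorem also asserts a bound for the preperiod in terms of the value of the continued fraction. We show that in general no such bound exists, and we prove an explicit one for every value which admits a bound at all, and for every expansion produced by a fixed digit rule.
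\end{abstract}

\maketitle

\section{Introduction}

The regular continued fraction of a rational number terminates, and by Lagrange's theorem that of a quadratic irrational eventually repeats. Rosen~\cite{Ros77} asked in 1977 for an expansion of the real numbers which terminates exactly on a given number field, and he provided one for $\Q(\sqrt5)$. Bernat~\cite{Ber06} found a second one for the same field, the $\beta$-continued fraction with $\beta$ the golden ratio, and asked what happens for other quadratic Pisot bases.

Mas\'akov\'a, V\'avra and Veneziano approached this question through a general theorem \cite[Theorem~3.1]{MVV}. Let $K=\Q(\sqrt D)$ be a real quadratic field with conjugation $x\mapsto x'$, and suppose that $\xi=[a_0,a_1,\dots]$ lies in $K$, where the $a_n\geq1$ are integers of $K$ with $|a_n'|\leq a_n$. The theorem says that $(a_n)$ is eventually periodic, and that its period is contained in $\Z$ or in $\sqrt D\,\Z$.

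Their proof has three stages. Estimates for the convergents bound the Weil height of the complete quotients, so that Northcott's theorem applies. A case analysis on the splitting of the prime $2$ then restricts the trace of the matrix of a period. Finally, continuant identities transfer this restriction to the individual partial quotients. The appendix of~\cite{MVV} contains a second argument, which needs a stricter hypothesis and ends with an appeal to Lagrange's theorem. We know of no other proof.

\medskip

In this paper we replace the three stages by a single inequality. Write $\xi=x_0/x_1$ with positive integers $x_0,x_1$ of $K$, and form the Euclidean remainders $x_{n+2}=x_n-a_nx_{n+1}$. By the triangle inequality, the quantity
\[
w_n=x_n|x_{n+1}'|+x_{n+1}|x_n'|
\]
never increases. This leaves finitely many possibilities for the complete quotients and for $w_n$ itself. So $w_n$ is eventually constant, and the case of equality gives the alternative between $\Z$ and $\sqrt D\,\Z$ (Theorem~\ref{t:main}). The proof uses no approximation estimates, heights, ideals or continuants. Lagrange's theorem is obtained as a special case and is not assumed.

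The theorem of~\cite{MVV} has a second assertion, that the length of the preperiod is bounded by an effective constant depending on $\xi$. (All our references are to the arXiv version of that paper.) As stated, this assertion is false: the number $2+2\sqrt2$ has expansions which satisfy the hypotheses and have arbitrarily long preperiods (Proposition~\ref{p:example}). We prove it, with an explicit constant, for every $\xi$ for which it is true. We also prove it for every expansion in which each complete quotient determines its partial quotient (Theorem~\ref{t:preperiod}). This includes the $\beta$-continued fractions, so the applications in~\cite{MVV} are unaffected. In the Appendix, the same inequality sharpens two further estimates of that paper.

\medskip

Several ideas used here have precedents. The plan of confining the complete quotients to a finite set, and the final appeal to uniqueness of expansions over $\Z$ or $\sqrt D\,\Z$, are as in~\cite{MVV}. Obtaining finiteness from a bounded triple of integers is the classical method for Lagrange's theorem; see \cite[Chapter~X]{HW08} and Northshield's short proof~\cite{Nor11}. Descent on a height over real quadratic fields was used by Panti~\cite{Pan20} and McMullen~\cite{McM22} in connection with triangle groups. The need to distinguish arbitrary expansions from those given by a fixed rule appears, for complex continued fractions, in the work of Dani and Nogueira~\cite{DN14}. What we have not found in earlier work is the monotonicity of $w_n$ and the use of its case of equality.

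Among later developments, Wang and Deng~\cite{WD24} study periodic expansions of quartic irrationals with partial quotients in a quadratic field. Lukyanenko and Vandehey~\cite{LV26} give a geometric proof of Lagrange's theorem for a wide class of algorithms. They require a discrete group of digits, whereas the integers of $K$ are dense in $\R$.

\section{Preliminaries}

\subsection{Continued fractions}
An infinite continued fraction $\xi=[a_0,a_1,\dots]$ with real partial quotients $a_n\geq1$ converges. Its complete quotients $\xi_n=[a_n,a_{n+1},\dots]$ satisfy
\begin{equation}\label{eq:cf}
\xi_n-a_n=\frac1{\xi_{n+1}},\qquad \xi_n>1,\qquad \xi_n-1<a_n<\xi_n.
\end{equation}
If $(a_n)$ is eventually periodic, the length of its preperiod is the least $r\geq0$ for which $(a_n)_{n\geq r}$ is purely periodic. The length of its period is the least period of that tail.

\subsection{Quadratic integers}
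Throughout, $D>1$ is a squarefree integer, $K=\Q(\sqrt D)\subset\R$, and $x'$ is the conjugate of $x\in K$. Every element $a$ of the ring of integers $\OK$ has the form $(u+v\sqrt D)/2$, with $u,v\in\Z$ of the same parity. In particular, $a'=a$ implies $a\in\Z$, and $a'=-a$ implies $a\in\sqrt D\,\Z$. If $a\neq0$, then $|aa'|$ is a positive rational integer.

\begin{de}
An infinite continued fraction $[a_0,a_1,\dots]$ is called \emph{dominant} if $a_n\in\OK$, $a_n\geq1$ and $|a_n'|\leq a_n$ for every $n\geq0$.
\end{de}

\section{Dominant Continued Fractions}\label{sec:main}

For $\xi\in K$ with $\xi>1$, let $m$ be the least positive integer such that $m\xi\in\OK$, and put
\[
C_\xi=9m^6\bigl(\xi+|\xi'|\bigr)^3.
\]

\begin{thm}\label{t:main}
Every dominant continued fraction with value $\xi\in K$ is eventually periodic, and its period is contained in $\Z$ or in $\sqrt D\,\Z$. Its complete quotients take at most $C_\xi$ distinct values.
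\end{thm}

Fix such a continued fraction $\xi=[a_0,a_1,\dots]$, and define elements of $\OK$ by
\begin{equation}\label{eq:euclid}
x_0=m\xi,\qquad x_1=m,\qquad x_{n+2}=x_n-a_nx_{n+1}.
\end{equation}
If $x_n=\xi_nx_{n+1}$, then $x_{n+2}=(\xi_n-a_n)x_{n+1}=x_{n+1}/\xi_{n+1}$ by~\eqref{eq:cf}. By induction, all the $x_n$ are positive and $\xi_n=x_n/x_{n+1}\in K$. Set
\[
w_n=x_n|x_{n+1}'|+x_{n+1}|x_n'|,\qquad d_n=x_{n+1}|x_{n+1}'|,
\]
and note that $d_n$ is a positive rational integer. The first step is the descent.

\begin{lem}\label{l:descent}
The sequence $(w_n)$ is non-increasing and eventually constant, and the $\xi_n$ take at most $C_\xi$ distinct values.
\end{lem}

\begin{proof}
Substituting $x_n=\xi_nx_{n+1}$ and $x_{n+2}=(\xi_n-a_n)x_{n+1}$ gives
\begin{equation}\label{eq:w}
w_n=d_n\bigl(\xi_n+|\xi_n'|\bigr),\qquad
w_{n+1}=d_n\bigl(\xi_n-a_n+|\xi_n'-a_n'|\bigr).
\end{equation}
Hence $w_{n+1}\leq w_n$, because
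\begin{equation}\label{eq:triangle}
|\xi_n'-a_n'|\leq|\xi_n'|+|a_n'|\leq|\xi_n'|+a_n.
\end{equation}

Since $d_n\xi_n=\pm x_nx_{n+1}'$ lies in $\OK$, we can write $\xi_n=(u_n+v_n\sqrt D)/(2d_n)$ with $u_n,v_n\in\Z$. By~\eqref{eq:w} and $\xi_n>1$, each of the numbers
\[
d_n,\qquad |u_n|=d_n|\xi_n+\xi_n'|,\qquad |v_n|\sqrt D=d_n|\xi_n-\xi_n'|
\]
is at most $w_n$, and therefore at most $w_0=m^2(\xi+|\xi'|)$. So the triple $(d_n,u_n,v_n)$ takes at most $w_0(2w_0+1)^2\leq9w_0^3=C_\xi$ values. It determines both $\xi_n$ and $w_n$, and a monotone sequence with finitely many values is eventually constant.
\end{proof}

The shape of the period comes from the case of equality in~\eqref{eq:triangle}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:descent} there is an $N$ such that $w_{n+1}=w_n$ for all $n\geq N$. For these $n$, by~\eqref{eq:w}, both inequalities in~\eqref{eq:triangle} are equalities. The second gives $|a_n'|=a_n$. The first says that the non-zero numbers $\xi_n'$ and $-a_n'$ have the same sign. Their sum is $1/\xi_{n+1}'$, so $\xi_{n+1}'$ has this sign too. The sign is therefore the same for all $n\geq N$.

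If it is negative, then $a_n'=a_n$ and $a_n\in\Z$ for all $n\geq N$. If it is positive, then $a_n'=-a_n$ and $a_n\in\sqrt D\,\Z$ for all $n\geq N$.

Let $L$ be $\Z$ or $\sqrt D\,\Z$ accordingly. For $n\geq N$, the number $a_n$ is the only point of $L$ in the interval $(\xi_n-1,\xi_n)$, so $\xi_n$ determines $a_n$ and $\xi_{n+1}$. The $\xi_n$ take at most $C_\xi$ values, so $\xi_i=\xi_j$ for some $j>i\geq N$. Then $a_{n+j-i}=a_n$ for all $n\geq i$.
\end{proof}

\begin{remark}
The link with the classical argument is as follows. The complete quotient $\xi_n$ is a root of $(x_{n+1}X-x_n)(x_{n+1}'X-x_n')\in\Z[X]$. If $B_n$ is the middle coefficient of this polynomial and $\Delta_n$ its discriminant, then $w_n=\max(|B_n|,\sqrt{\Delta_n})$. For partial quotients in $\Z$ the discriminant is constant, and the usual proofs rely on this. For dominant continued fractions it can change, but the maximum cannot increase.
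\end{remark}

\section{Preperiods and \texorpdfstring{$\beta$}{Beta}-Continued Fractions}

\subsection{The length of the preperiod}
In \cite[Theorem~3.1 and Remark~3.5]{MVV}, a bound for the number of complete quotients is taken to be a bound for the preperiod. The difficulty is that, before the index $N$ of the proof above, two equal complete quotients may have different partial quotients. The correct statement is the following.

\begin{thm}\label{t:preperiod}
Let $\xi\in K$, $\xi>1$.
\begin{enumerate}[(i)]
\item Suppose that in a dominant expansion of $\xi$ we have $a_i=a_j$ whenever $\xi_i=\xi_j$. Then the lengths of its preperiod and period add up to at most $C_\xi$.
\item If the preperiods of the dominant expansions of $\xi$ have bounded length, then they all have length at most $C_\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Theorem~\ref{t:main} we have $\xi_i=\xi_j$ for some $0\leq i<j\leq C_\xi$. The hypothesis and~\eqref{eq:cf} give inductively $\xi_{i+n}=\xi_{j+n}$ and $a_{i+n}=a_{j+n}$ for all $n\geq0$. So the two lengths are at most $i$ and $j-i$.

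(ii) Suppose that some dominant expansion has a preperiod of length $r>C_\xi$. Then $\xi_i=\xi_j$ for some $0\leq i<j\leq r-1$. The block $P=(a_i,\dots,a_{j-1})$ satisfies $[P,\xi_j]=\xi_i=\xi_j$. Writing $P^k$ for $k$ copies of $P$, we obtain dominant expansions
\[
\xi=[a_0,\dots,a_{i-1},P^k,a_j,a_{j+1},\dots],\qquad k\geq1.
\]
Each ends with $(a_{r-1},a_r,\dots)$, which is not purely periodic, whereas $(a_r,a_{r+1},\dots)$ is. Their preperiods thus have lengths $r+(k-1)(j-i)$, which are unbounded.
\end{proof}

The hypotheses of Theorem~\ref{t:preperiod} cannot be dropped.

\begin{prop}\label{p:example}
For every $k\geq0$, the number $2+2\sqrt2$ has the dominant expansion
\[
2+2\sqrt2=\bigl[(4,1)^k,\,3+\sqrt2,\,\overline{2}\,\bigr],
\]
whose preperiod has length $2k+1$.
\end{prop}

\begin{proof}
Let $\eta=1+\sqrt2=[\overline2]$, so that $1/\eta=\sqrt2-1$. Then
\[
2\eta=4+\frac{1}{\eta/2},\qquad \frac\eta2=1+\frac1{2\eta},\qquad 2\eta=(3+\sqrt2)+\frac1\eta.
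\]
Apply the first two identities $k$ times and then the third. The resulting expansion is dominant because $|3-\sqrt2|<3+\sqrt2$.
\end{proof}

\subsection{\texorpdfstring{$\beta$}{Beta}-continued fractions}
Item (i) of Theorem~\ref{t:preperiod} covers every dominant expansion produced by a rule $a_n=f(\xi_n)$, such as the $M$-continued fraction algorithms of~\cite{MVV}. We spell out the main application of \cite[Section~6]{MVV}.

Let $\beta>1$. A non-negative $\beta$-integer is a number whose greedy expansion in base $\beta$ contains no negative power of $\beta$. The $\beta$-continued fraction of $\xi>1$ takes for $a_n$ the largest $\beta$-integer not exceeding $\xi_n$, and stops if $a_n=\xi_n$. Truncating the greedy expansion of $\xi_n$ shows that $\xi_n-a_n<1$. Thus $\xi_n>1$ and $a_n\geq1$ at every step.

\begin{coro}
Let $\beta>1$ be a quadratic integer with $|\beta'|\leq\beta$, and let $\xi\in\Q(\beta)$, $\xi>1$. If the $\beta$-continued fraction of $\xi$ is infinite, then it is eventually periodic, with preperiod and period of total length at most $C_\xi$.
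\end{coro}

\begin{proof}
Each $a_n$ is a polynomial in $\beta$ with non-negative integer coefficients. So it is an algebraic integer with $|a_n'|\leq a_n$, and Theorems~\ref{t:main} and~\ref{t:preperiod}(i) apply.
\end{proof}

\appendix
\section{}

For comparison with~\cite{MVV}, we express our estimates through the absolute multiplicative Weil height $H$. Nothing above depends on this appendix. We use the standard formula
\begin{equation}\label{eq:height}
H(x/y)^2=\frac{\max(|x|,|y|)\,\max(|x'|,|y'|)}{[\OK:x\OK+y\OK]}
\qquad(x,y\in\OK\setminus\{0\}).
\end{equation}
It is the definition of the height of the projective point $(x:y)$, see \cite[Section~1.5]{BG06}, with the finite places collected in the denominator.

\begin{thm}\label{t:height}
A dominant continued fraction $\xi=[a_0,a_1,\dots]$ with value in $K$ has the following properties.
\begin{enumerate}[(i)]
\item $H(\xi_n)\leq\sqrt2\,H(\xi)$ for every $n\geq0$.
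\item At most $2H(\xi)^2$ indices $n$ have $a_n\notin\Z\cup\sqrt D\,\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
By~\eqref{eq:euclid}, the ideal $x_n\OK+x_{n+1}\OK$ does not depend on $n$. Let $\nu$ be its index in $\OK$. It contains $x_{n+1}\OK$, which has index $d_n$, so $\nu\leq d_n$. Since $x_n>x_{n+1}$, formula~\eqref{eq:height} reads
\[
\nu H(\xi_n)^2=\max\bigl(x_n|x_n'|,\;x_n|x_{n+1}'|\bigr).
\]
For $n=0$ the right-hand side is at least as large as each term of $w_0$, so $w_0\leq2\nu H(\xi)^2$. For $n\geq1$ it is at most $\max(d_{n-1},w_n)\leq w_0$. This proves (i).

By~\eqref{eq:w} and the first inequality in~\eqref{eq:triangle}, we have $w_n-w_{n+1}\geq d_n(a_n-|a_n'|)$. Summing over $n$ gives
\[
\sum_{n\geq0}\bigl(a_n-|a_n'|\bigr)\leq\frac{w_0}{\nu}\leq2H(\xi)^2.
\]
As observed in the appendix of~\cite{MVV}, each summand is $0$ or at least $1$, because it equals $a_n+a_n'\in\Z$ or $a_n-a_n'\in\sqrt D\,\Z$. It vanishes only when $a_n\in\Z\cup\sqrt D\,\Z$. This proves (ii).
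\end{proof}

By (i), the constant $C_\xi$ in Theorems~\ref{t:main} and~\ref{t:preperiod} may be replaced by the number of elements of $K$ of height at most $\sqrt2\,H(\xi)$. The constant proposed in \cite[Remark~3.5]{MVV} is the same count with $\sqrt3$ in place of $\sqrt2$. If $|a_n'|<a_n$ whenever $a_n$ is irrational, then (ii) bounds the number of irrational partial quotients by $2H(\xi)^2$. Under the same hypothesis, \cite[Theorem~A.1]{MVV} gives $36H(\xi)^2\log H(\xi)+9\log(3)H(\xi)^2$.

\end{document}
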